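\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\MOS}{\textup{Min Ones SAT}(\Gamma)}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\W}{\mathrm{W}[1]}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\Ins}{\textsc{Insert}}

\title{Subexponential Time for Min Ones Problems: A Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A parameterized problem is subexponential if it can be solved in time $2^{o(k)}n^{O(1)}$. For many problems such algorithms were excluded only by the Exponential Time Hypothesis, whose announced refutation has reopened the question. We answer it for $\MOS$, parameterized by the number of true variables, for every finite Boolean constraint language~$\Gamma$. If $\Gamma$ is mergeable, then all minimal solutions of weight at most $k$ can be covered by $2^{\e k}$ sets of $O_\e(k)$ variables, and every subexponential algorithm for 3-SAT yields one for $\MOS$. In all other NP-hard cases a subexponential algorithm would imply $\FPT=\W$. This assumption cannot be weakened: for a class that includes all dual Horn languages, $\FPT=\W$ does give a subexponential algorithm.
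\end{abstract}

\section{Introduction}

Many NP-hard problems can be solved in time $2^{O(k)}n^{O(1)}$ by branching, where $k$ is the solution size, and it is natural to ask whether the exponent can be lowered to $o(k)$. For twenty-five years the usual answer was negative, on the strength of the Exponential Time Hypothesis (ETH)~\cite{IPZ}. In October 2026, two preprints announced subexponential algorithms for 3-SAT~\cite{Claude,OpenAI}; see also~\cite{MP}. This removes the lower bounds, but it does not supply the algorithms. To benefit from it, a problem must be reduced to formulas of size \emph{linear} in~$k$, and even a quadratic kernel is too large for that. Some problems have since received subexponential algorithms, while others keep their lower bounds under the assumption $\FPT\ne\W$. One would like to know where the border runs.

Boolean constraint satisfaction is a standard setting for such questions, since it allows all problems of a given form to be treated at once. In $\MOS$ we are given a conjunction of constraints from a fixed language $\Gamma$ and seek a satisfying assignment with at most $k$ true variables. Examples are \textsc{Vertex Cover}, hitting set and exact hitting set problems with bounded set size, and finding a light solution to a sparse linear system modulo two. All these problems can be solved in time $2^{O(k)}n^{O(1)}$. We determine which of them are subexponential.

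\medskip\noindent\textbf{Related work}\quad
Khanna et al.~\cite{KSTW} classified the approximability of Min Ones problems, and Marx~\cite{Marx} the parameterized complexity of finding a solution of weight exactly~$k$. Kratsch and Wahlstr\"om~\cite{KW} introduced \emph{mergeability} and proved that an NP-hard Min Ones problem has a polynomial kernel if and only if its language is mergeable, unless $\mathrm{NP}\subseteq\mathrm{coNP}/\poly$. We use their structural analysis of mergeable relations and their log-cost selection formulas.

Following the refutation of ETH, Kundu et al.~\cite{KPSXZ} gave subexponential parameterized algorithms, among them one for \textsc{Vertex Cover}, together with barriers. Firbas and Sorge~\cite{FS} treated \textsc{Cluster Editing}. Koana, Kumabe, and Nederlof~\cite{KKN} used containers to sparsify \textsc{Hamiltonicity} and \textsc{Set Cover} with small sets. Lower bounds under $\FPT\neq\W$ appear in~\cite{ALSX,Molter}. Koana and Kumabe~\cite{KK} showed that several such bounds are equivalent to this assumption; the underlying correspondence between subexponential time and fixed-parameter tractability is studied by Chen and Grohe~\cite{CG}. We are not aware of an earlier classification for Min Ones problems. We claim no novelty for monotone special cases such as \textsc{Vertex Cover} and $d$-\textsc{Hitting Set}.

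\medskip\noindent\textbf{Our work}\quad
We prove the following classification. Its terms are defined in Sections~\ref{sec:prelim} and~\ref{sec:merge}. The first item is due to Khanna et al.~\cite{KSTW}.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite Boolean constraint language.
\begin{enumerate}
\item If $\Gamma$ is zero-valid, Horn, or width-2 affine, then $\MOS$ is solvable in polynomial time.
\item Otherwise, if $\Gamma$ is mergeable, then $\MOS$ is subexponential if and only if 3-SAT is subexponential.
\item Otherwise, $\MOS$ is not subexponential unless $\FPT=\W$. If $\Gamma$ is single-premise, and in particular if it is dual Horn, then it is subexponential if and only if $\FPT=\W$.
\end{enumerate}
\end{theorem}

The theorem does not depend on the announced algorithms for 3-SAT. With them, all problems of the second kind become subexponential. For example, a solution of weight at most $k$ to a system of equations $x+y+z=1 \pmod 2$ can then be found in time $2^{o(k)}n^{O(1)}$. For systems of equations $x+y+z=0$ and $x=1$, this is possible if and only if $\FPT=\W$.

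The main obstacle for the algorithms is that constraints are not monotone: making a variable true may repair one constraint and break many others. We show that a bounded number of sparsification rounds gives every constraint a \emph{core}, with only $O(k)$ variables in all cores together. For mergeable languages, only implications remain to be followed outside the cores. For the equivalence with $\FPT=\W$, we cut a minimal solution into a bounded number of pieces that can be discovered independently of each other.

\medskip\noindent\textbf{Structure of the paper}\quad
Sections~\ref{sec:prelim} and~\ref{sec:merge} fix notation and recall mergeability. Section~\ref{sec:sparse} contains the algorithm for mergeable languages, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:converse} proves the converse in the third item. Section~\ref{sec:conclusion} discusses consequences and open cases.

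\section{Min Ones Problems and Subexponential Time}\label{sec:prelim}

A \emph{constraint language} $\Gamma$ is a finite set of nonempty Boolean relations. Throughout, $d$ denotes its maximum arity. A \emph{constraint} $c=R(x_1,\dots,x_r)$ applies a relation $R\in\Gamma$ to variables, which need not be distinct. A \emph{formula} $F$ is a conjunction of constraints. We write $V(c)$ and $V(F)$ for their sets of variables.

We identify an assignment with its set of true variables, and a tuple with the set of positions where it is~$1$. A \emph{solution} is a satisfying assignment, its \emph{weight} is its size, and it is \emph{minimal} if no proper subset is a solution. The problem $\MOS$ is as follows.
\begin{quotation}
\noindent\textbf{Input:} A formula $F$ over $\Gamma$ and an integer $k$ with $1\le k\le |V(F)|$.

\noindent\textbf{Parameter:} $k$.

\noindent\textbf{Task:} Decide whether $F$ has a solution of weight at most $k$.
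\end{quotation}
Branching on the false variables of a violated constraint solves it in time $d^k|F|^{O(1)}$.

A relation is \emph{zero-valid} if it contains $\emptyset$, \emph{Horn} if it is closed under intersection, and \emph{dual Horn} if it is closed under union. It is \emph{width-2 affine} if it is a conjunction of assignments, equalities, and disequalities. We call it \emph{single-premise} if it is a conjunction of clauses, each having at most one negative literal or no positive literal. Dual Horn relations are single-premise, as is $x+y+z=0 \pmod 2$. A language has one of these properties if all its relations do.

A problem is \emph{subexponential} if there are a computable function $f$, a constant $c_0$, and an algorithm that, given an instance of size $n$ with parameter $k$ and an integer $\ell\geq1$, decides the instance in time $f(\ell)2^{k/\ell}n^{c_0}$. This is the usual effective meaning of time $2^{o(k)}n^{O(1)}$~\cite{FG}. The parameter of 3-SAT is the number of clauses. The statement $\FPT=\W$ is equivalent to the existence of an algorithm that finds a $K$-clique in an $N$-vertex graph in time $f(K)N^{O(1)}$, for a computable~$f$~\cite{FG}.

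Below, $\e\in(0,1/2]$ is rational, hidden constants depend only on $\Gamma$, and $\poly$ denotes a polynomial in $|F|$ and $1/\e$. We repeatedly use that, for $0<t\le m$,
\begin{equation}\label{eq:binom}
\text{a set of size $m$ has at most $(em/t)^t$ subsets of size at most $t$.}
\end{equation}

\section{Mergeable Relations}\label{sec:merge}

We state the definition of~\cite{KW} in the form of their Proposition~1, written with sets.

\begin{definition}\label{def:merge}
A relation $R$ is \emph{mergeable} if, for all sets of positions $\alpha,\gamma,C$,
\[
\alpha,\ \gamma,\ \alpha\cap C,\ \gamma\cap C\in R\quad\Longrightarrow\quad \alpha\cap(C\cup\gamma)\in R.
\]
\end{definition}

Fix a set $C$ of positions, the \emph{core}, and let $R_C=\{t\in R: t\cap C\in R\}$. For positions $i,j\notin C$, write $i\Rightarrow j$ if every tuple of $R_C$ that contains $i$ also contains $j$. These implications depend on $C$, but not on the values taken in~$C$. The following is a restatement of~\cite[Lemma~3]{KW}; we include a proof.

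\begin{lemma}\label{lem:interpolate}
Let $R$ be mergeable, let $t\in R_C$, and let $t\cap C\subseteq u\subseteq t$. If $u$ is closed under $\Rightarrow$, then $u\in R$.
\end{lemma}

\begin{proof}
Let $Q=\{\pi\in R: t\cap C\subseteq\pi\subseteq t\}$. This set contains $t$ and $t\cap C$, and $Q\subseteq R_C$. By mergeability,
\begin{equation}\label{eq:meet}
\pi\cap(C\cup\gamma)\in Q\qquad\text{for all }\pi\in Q,\ \gamma\in R_C.
\end{equation}
Taking $\gamma\in Q$ shows that $Q$ is closed under intersection. It is also closed under union. Indeed, for $\pi,\pi'\in Q$, apply Definition~\ref{def:merge} to the tuples $t,\pi'$ with $\pi$ in the role of $C$. Both $t\cap\pi=\pi$ and $\pi'\cap\pi$ lie in $R$, hence so does $t\cap(\pi\cup\pi')=\pi\cup\pi'$.

Let $i\in u\setminus C$. Every $j\in t\setminus u$ lies outside $C$ and fails $i\Rightarrow j$, so some $\gamma_j\in R_C$ contains $i$ but not $j$. Starting from $t$ and applying~\eqref{eq:meet} with each $\gamma_j$, we obtain $\pi_i\in Q$ with $i\in\pi_i\subseteq u$. Now $u$ is the union of $t\cap C$ and the tuples $\pi_i$, so $u\in Q$.
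\end{proof}

\section{Sparsification}\label{sec:sparse}

In this section we reduce $\MOS$, for mergeable $\Gamma$, to $2^{\e k}$ instances of 3-SAT of size linear in~$k$. We begin with the sparsification argument of Impagliazzo, Paturi, and Zane~\cite{IPZ}; see also~\cite{CIP}. We need a version in which the sets arrive one at a time, and whose bounds depend on the size of a hitting set instead of the size of the universe.

For an integer $a\ge2$, put $\theta_0=1$, $b_0=0$, and, for $1\le j\le d$,
\[
b_j=b_{j-1}+\theta_{j-1}(1+b_{j-1}),\qquad \theta_j=a\,b_j\,\theta_{j-1}.
\]
Both sequences are increasing and bounded by $a^{O(1)}$. We maintain a family $\B$ of sets, initially empty. It \emph{covers} a set $A$ if some member of $\B$ is a subset of $A$. For a nonempty set $A$ of size at most $d$, the procedure $\Ins(A)$ works as follows, reading bits from an advice string.
\begin{enumerate}
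\item If $\B$ covers $A$, return.
\item Call $H$ \emph{saturated} if $\emptyset\ne H\subsetneq A$ and $H$ lies in $\theta_{|A\setminus H|}$ members of $\B$ of size $|A|$. If no set is saturated, add $A$ to $\B$, delete the members that properly contain $A$, and return.
\item Take the first saturated set $H$ in some fixed order, and let $p=|A\setminus H|$. Let $P_1,\dots,P_{\theta_p}$ be the corresponding members of $\B$ with $H$ removed. Read one bit. If it is $0$, call $\Ins(H)$. If it is $1$, call $\Ins$ on $P_1,\dots,P_{\theta_p}$ and on $A\setminus H$.
\end{enumerate}
The recursion has depth at most $d$, and a call takes time polynomial in $a$ and $|\B|$. Whatever the advice, $A$ is covered after the call and stays covered. Moreover, no member of $\B$ contains another, and at all times
\begin{equation}\label{eq:degree}
\text{each nonempty set $H$ lies in at most $\theta_{j-|H|}$ members of size $j$, for $|H|\le j\le d$.}
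\end{equation}
We say that a run is \emph{guided by} a set $S$ if each bit read is $0$ exactly when $S$ meets the current set~$H$.

\begin{lemma}\label{lem:online}
For every $\e$ there are a choice of $a$ and an integer $\kappa$, both of size $\e^{-O(1)}$, with the following property. For every $q\ge1$ there is a set $W$ of at most $2^{\e q}$ advice strings, computable in time $2^{\e q}(q/\e)^{O(1)}$, such that the following holds whenever $|S|\le q$. In any run guided by $S$ in which $S$ meets every input set, at most $\kappa q$ sets are ever added, $S$ meets all of them, and the bits read form a prefix of a string in $W$. The input sets may be chosen adaptively.
\end{lemma}

\begin{proof}
By induction, $S$ meets the argument of every call and every member of $\B$. For bit $0$ this is the definition. For bit $1$, the set $S$ misses $H$ but meets $A$ and each $H\cup P_i$.

Let $N_j$ count the additions of sets of size at most $j$. By~\eqref{eq:degree}, at most $\theta_{j-1}q$ members of size $j$ are present at the end, as each contains an element of $S$. Also by~\eqref{eq:degree}, each addition of a smaller set deletes at most $\theta_{j-1}$ members of size $j$. Thus $N_j-N_{j-1}\le\theta_{j-1}(q+N_{j-1})$, and $N_j\le b_jq$ follows. Put $\kappa=b_d$.

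Some set is added during each call that reads a bit, and each addition takes place inside at most $d$ calls. Hence at most $d\kappa q$ bits are read.

Consider a call that reads $1$, with $p$ as in step~3. No $P_i$ is covered at its start, since a member inside $P_i$ would be a proper subset of the member $H\cup P_i$. At its end, each $P_i$ therefore contains a set added during the call. A nonempty set lies in at most $\theta_{p-1}$ of the $P_i$, by~\eqref{eq:degree} applied to its union with $H$. So the call adds at least $\theta_p/\theta_{p-1}=ab_p$ sets of size at most $p$. Two such calls with the same $p$ are never nested, because all arguments inside such a call have size at most $p$. There are thus at most $N_p/(ab_p)\le q/a$ of them for each $p$.

Let $W$ consist of all strings of length $d\kappa q$ with at most $dq/a$ ones. By~\eqref{eq:binom}, $|W|\le(ea\kappa)^{dq/a}$. Since $\kappa\le a^{O(1)}$, this is at most $2^{\e q}$ for a suitable $a=O(\e^{-2})$.
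\end{proof}

To apply the lemma without knowing $S$, we try all strings in $W$ and abandon any run that exhausts its advice or adds more than $\kappa q$ sets.

The next lemma holds for every language. It finds, for each constraint, a few variables whose values in the unknown solution satisfy the constraint when all its other variables are set to false.

\begin{lemma}\label{lem:cores}
Given $(F,k)$ and $\e$, one can compute in time $2^{\e k}\poly$ a list of at most $2^{\e k}$ \emph{core systems}. Each consists of a set $X$ of $\e^{-O(1)}k$ variables and a set $\core(c)\subseteq V(c)\cap X$ for every constraint~$c$. For each solution $S$ of weight at most $k$, some listed system has the property that $S\cap\core(c)$ satisfies $c$ for all~$c$.
\end{lemma}

\begin{proof}
Write each constraint $c$ as a conjunction of clauses on $V(c)$, and view clauses as sets of literals. We build sets $\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_{d+1}$ in $d+1$ rounds of branching.

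Given $X_j$, start with an empty family $\B$ and insert all clauses whose negated variables lie in $X_j$. Use Lemma~\ref{lem:online} with $q=k+|X_j|$ and with $\e k/((d+1)q)$ in place of $\e$. In each branch, let $X_{j+1}$ consist of $X_j$ and the variables occurring in $\B$. Each round multiplies the number of branches by at most $2^{\e k/(d+1)}$. It multiplies $q$ by at most $(q/(\e k))^{O(1)}$, so $X=X_{d+1}$ has size $\e^{-O(1)}k$. Since $|V(c)|\le d$, there is a $j\in\{0,\dots,d\}$ with $V(c)\cap X_j=V(c)\cap X_{j+1}$. Let $\core(c)$ be this set, for the least such~$j$.

Let $S$ be a solution of weight at most $k$. The set of literals
\[
S^*_j=S\cup\{\neg x:x\in X_j\setminus S\}
\]
has size at most $q$ and meets every clause inserted in round $j$. In each round, follow the run guided by $S_j^*$. Every inserted clause contains a member of $\B$, and this member contains a literal of $S^*_j$ whose variable lies in $X_{j+1}$. Hence $S\cap X_{j+1}$ satisfies all clauses inserted in round~$j$.

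Now take a constraint $c$, with the index $j$ that defines its core. A clause of $c$ with a negated variable outside $X_j$ is satisfied by $S\cap X_j$. Every other clause of $c$ is satisfied by $S\cap X_{j+1}$. On $V(c)$, both assignments agree with $S\cap\core(c)$.
\end{proof}

For mergeable languages, the rest of a minimal solution is obtained from $X$ by following implications. This may reach $\Theta(k^2)$ variables. We avoid the blow-up by guessing the few true variables that have many new consequences, in the manner of the container method.

\begin{theorem}\label{thm:containers}
Let $\Gamma$ be mergeable. Given $(F,k)$ and $\e$, one can compute in time $2^{\e k}\poly$ at most $2^{\e k}$ sets of $\e^{-O(1)}k$ variables each, such that every minimal solution of weight at most $k$ is contained in one of them.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:cores} with $\e/2$. For each core system, define a digraph on $V(F)$ as follows. For every constraint $c=R(x_1,\dots,x_r)$, let $C$ be the set of positions whose variables are in $\core(c)$, and add an arc from $x_i$ to $x_j$ whenever $i\Rightarrow j$ with respect to $R$ and~$C$. Let $Z(x)$ be the set of variables reachable from $x$, including~$x$.

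Let $S$ be a minimal solution of weight at most $k$, and consider the system provided for it. The tuple that $S$ induces on each constraint lies in the corresponding $R_C$, so no arc leaves $S$. Consequently $S'=\bigcup_{x\in S\cap X}Z(x)$ is a subset of $S$. It agrees with $S$ on all cores and no arc leaves it, so it satisfies every constraint by Lemma~\ref{lem:interpolate}. Minimality gives
\begin{equation}\label{eq:closure}
S=\bigcup_{x\in S\cap X}Z(x).
\end{equation}

Let $M=\e^{-O(1)}$ satisfy $|X|\le Mk$. Choose an integer $L=\e^{-O(1)}$ with $(eML)^{1/L}\le2^{\e/2}$. By~\eqref{eq:binom}, there are at most $2^{\e k/2}$ sets $I\subseteq X$ of size at most $k/L$. For each, start with $Y=\emptyset$ and go through $X$ in a fixed order. Call the current variable $x$ \emph{light} if $|Z(x)\setminus Y|\le L$. Add $Z(x)$ to $Y$ if $x$ is light or $x\in I$. Output the final $Y$ if $|Y|\le (LM+1)k$.

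To see that $S$ is covered, run this process while putting $x$ into $I$ exactly when $x\in S$ and $x$ is not light. Each such step adds more than $L$ new variables, all of them in $S$. Hence $|I|\le k/L$, and these steps add at most $k$ variables in total. The light steps add at most $LMk$. The resulting set $Y$ is therefore output, and it contains $S$ by~\eqref{eq:closure}.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $\Gamma$ be mergeable. Given $(F,k)$ and $\e$, one can compute in time $2^{\e k}\poly$ at most $2^{\e k}$ formulas in 3-CNF with $\e^{-O(1)}k$ clauses each, such that $(F,k)$ is a yes-instance if and only if one of them is satisfiable. In particular, if 3-SAT is subexponential, then so is $\MOS$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:containers} with $\e/2$. For each set $Y$, write $F$ in clausal form and set all variables outside $Y$ to false. Discard $Y$ if an empty clause arises. Otherwise, insert the remaining clauses using Lemma~\ref{lem:online}, with $q=k+|Y|$ and with $\e k/(2q)$ in place of~$\e$. This gives at most $2^{\e k/2}$ families of $\e^{-O(1)}k$ clauses each.

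Every family implies the restricted formula, because it covers all its clauses. Conversely, a solution of the restricted formula is a set of $|Y|$ literals meeting all clauses, so it satisfies the family obtained in the run that it guides.

To each family add a circuit of size $O(|Y|)$, built from a tree of binary adders, which tests that at most $k$ variables of $Y$ are true. The standard translation into 3-CNF increases the size by a constant factor. This proves the first claim.

For the second, take $\e=1/(2\ell)$. Run the algorithm for 3-SAT with its accuracy parameter so large, as a function of $\ell$, that its exponential factor on each formula is at most $2^{k/(2\ell)}$.
\end{proof}

The polynomial dependence on $1/\e$ also transfers explicit savings. If 3-SAT with $m$ clauses can be solved in time $2^{O(m/(\log m)^{\eta})}$ for some $\eta>0$, then taking $1/\e$ to be a small power of $\log k$ gives time $2^{O(k/(\log k)^{\eta'})}|F|^{O(1)}$, where $\eta'>0$ depends on $\eta$ and~$\Gamma$.

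\section{Running Time Lower Bounds}\label{sec:lower}

We now prove the negative parts of Theorem~\ref{thm:main}. Lemmas~\ref{lem:constants} and~\ref{lem:selection} are adapted from~\cite{KW}. We give full proofs, since we need exact control over the weight and over the inner nodes of the selection trees.

A formula \emph{with constants} may have $0$ or $1$ in place of a variable. A relation is \emph{expressible} if it is defined by such a formula without auxiliary variables.

\begin{lemma}\label{lem:constants}
If $\Gamma$ is not zero-valid, then an instance $(F,k)$ with constants can be transformed in polynomial time into an equivalent instance $(F',k+1)$ without constants.
\end{lemma}

\begin{proof}
Let $R\in\Gamma$ be not zero-valid, and let $t\in R$. Replace the constant $1$ by a new variable $u$. Add an $R$-constraint with $u$ in the positions of $t$ and $0$ elsewhere; it forces $u=1$. Next take new variables $z_1,\dots,z_{k+2}$, and replace each constraint that mentions $0$ by $k+2$ copies, the $i$th using $z_i$ instead of~$0$. A solution of weight at most $k+1$ leaves some $z_i$ false and hence satisfies the original constraints. Conversely, a solution of $F$ extends by making $u$ true and all $z_i$ false.
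\end{proof}

We also use the following observation. Given $\alpha,\beta\in R$, put $1$ in the positions of $\alpha\cap\beta$, put $x$ in $\alpha\setminus\beta$, put $y$ in $\beta\setminus\alpha$, and put $0$ elsewhere. The resulting binary relation contains $(1,0)$ and $(0,1)$. It omits $(0,0)$ if $\alpha\cap\beta\notin R$, and it omits $(1,1)$ if $\alpha\cup\beta\notin R$. Thus a language that is not Horn expresses $x\vee y$ or $x\ne y$. A language that is neither Horn nor dual Horn expresses $x\ne y$, by a conjunction of two such relations.

\begin{lemma}\label{lem:selection}
Let $\Gamma$ be neither Horn nor mergeable. Then equality is expressible. Moreover, for every $D\geq1$ one can construct in time $2^{O(D)}$ a formula $\mathrm{Sel}_D$ with constants and a number $\omega_D\le2D+1$ with the following properties.
\begin{enumerate}
\item The variables of $\mathrm{Sel}_D$ include a variable $y_w$ for each binary word $w$ of length at most $D$.
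\item Every solution has weight at least $\omega_D$.
\item In a solution of weight $\omega_D$, the true variables $y_w$ are those indexed by the prefixes of one word of length $D$. Every word of length $D$ arises in this way.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\in\Gamma$ and $\alpha,\gamma,C$ violate Definition~\ref{def:merge}. Fill the positions of $R$ according to the following table.
\[
\begin{array}{c|cccc}
&\alpha\cap\gamma&\alpha\setminus\gamma&\gamma\setminus\alpha&\text{neither}\\\hline
\text{in }C&1&l&r&0\\
\text{outside }C&p&y&z&0
\end{array}
\]
This defines a relation $T(l,r,p,y,z)$, possibly with dummy arguments. From the tuples $\alpha$, $\alpha\cap C$, $\gamma$, $\gamma\cap C$, and $\alpha\cap(C\cup\gamma)$ we get
\[
10110,\ 10000,\ 01101,\ 01000\in T,\qquad 10100\notin T.
\]
Hence $T(1,0,x,y,0)\wedge T(1,0,y,x,0)$ expresses $x=y$. Use this to force the variable of the empty word to be true. We distinguish two cases.

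Suppose first that $R$ is closed under union. Then $(\alpha\cap C)\cup\gamma\in R$, so $11101\in T$. The relation $T'(p,y,z)=T(1,z,p,y,z)$ therefore contains $000$, $110$, and $101$, but not $100$. Add $T'(y_w,y_{w0},y_{w1})$ for every word $w$ of length less than $D$, and set $\omega_D=D+1$.

Otherwise $x\ne y$ is expressible. The relation
\[
T''(l,r,p,y,z)=T(l,r,p,y,z)\wedge T(r,l,p,z,y)\wedge(l\ne r)
\]
contains the four tuples of $T$ listed above, but neither $10100$ nor $01100$. Introduce variables $l_i,r_i$ for $0\le i<D$, add $T''(l_{|w|},r_{|w|},y_w,y_{w0},y_{w1})$ for every $w$ of length less than $D$, and set $\omega_D=2D+1$. Exactly $D$ of the variables $l_i,r_i$ are true in any solution.

In both cases, every true inner node of the binary tree has a true child. So the true nodes include a path from the root to a leaf, and the weight equals $\omega_D$ only if there are no others. Conversely, the listed tuples allow any single path. In the second case we make $l_i$ or $r_i$ true according to whether the path continues with $0$ or $1$ at depth~$i$.
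\end{proof}

A selection among $N$ objects thus costs $O(\log N)$. We use two levels of each tree to encode \textsc{Clique} with a weight that is still linear in $\log N$.

\begin{theorem}\label{thm:lower}
Let $\Gamma$ be neither zero-valid, nor Horn, nor mergeable. If $\MOS$ is subexponential, then $\FPT=\W$.
\end{theorem}

\begin{proof}
Let $(G,K)$ be an instance of \textsc{Clique} with $K\ge2$. After adding isolated vertices, assume $V(G)=\{0,1\}^h$ with $h\geq 1$, and put $N=2^h$. For every ordered pair $(i,j)$ of distinct elements of $\{1,\dots,K\}$, take a copy of $\mathrm{Sel}_{2h}$ with tree variables $y^{ij}_w$. For all $u,v\in V(G)$ and all applicable indices, add the constraints
\[
y^{ij}_u=y^{ij'}_u,\qquad y^{ij}_{uv}=y^{ji}_{vu},\qquad y^{ij}_{uv}=0\ \text{ if $u$ and $v$ are not adjacent}.
\]
Set $k=K(K-1)\omega_{2h}$.

In a solution of weight at most $k$, every copy has weight exactly $\omega_{2h}$, so copy $(i,j)$ selects one word $u_{ij}v_{ij}$. The first group of constraints says that $u_{ij}=u_i$ does not depend on $j$. The second gives $v_{ij}=u_j$, and the third makes $u_i$ and $u_j$ adjacent. Thus $u_1,\dots,u_K$ form a clique. Conversely, a clique gives a solution of weight $k$ by selecting $u_iu_j$ in copy $(i,j)$.

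Remove the constants by Lemma~\ref{lem:constants}. The resulting instance has size $(KN)^{O(1)}$ and parameter $k+1\le K^2(4h+1)$. A subexponential algorithm run with $\ell=K^2$ decides it in time $f(K^2)\cdot2N^4\cdot(KN)^{O(1)}$.
\end{proof}

The following routine reduction shows that the hypothesis on 3-SAT in Theorem~\ref{thm:upper} is necessary.

\begin{lemma}\label{lem:sathard}
Let $\Gamma$ be neither zero-valid, nor Horn, nor width-2 affine. Then 3-SAT with $m$ clauses reduces in polynomial time to $\MOS$ with $k=O(m)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:constants} we may use constants. If $x\vee y$ is expressible, use the textbook reduction to \textsc{Vertex Cover}, which produces $O(m)$ vertices and edges.

Otherwise $x\ne y$ is expressible. We can then \emph{neutralize} a variable $x$ by adding a new variable $x'$ with $x\ne x'$, so that the pair always contributes weight one. We use a standard consequence of Post's lattice (see~\cite{CV}): a language that has both constants and $x\ne y$, and is not width-2 affine, defines $x\vee y$ or $x+y+z=0\pmod2$ with existentially quantified auxiliary variables.

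In the first case, use \textsc{Vertex Cover} again and neutralize all auxiliary variables. In the second, introduce seven variables for each clause, forced to equal the negations of the seven nonempty sums modulo two of its three literals. Exactly three of them are true if the clause is satisfied, and all seven otherwise. Neutralize all other variables, and let $k$ be $3m$ plus the number of neutralized pairs.
\end{proof}

\section{Algorithms from $\FPT=\W$}\label{sec:converse}

We show that the converse of Theorem~\ref{thm:lower} holds for single-premise languages. The plan is to describe a solution by a bounded number of pieces, each chosen from a list of length $2^{O(\e k)}\poly$, and to find a compatible choice with a \textsc{Clique} algorithm. Each piece must be discoverable without knowing the others. This requires care, since a clause violated by one piece may be satisfied by another.

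Let $\Gamma$ be single-premise, and write $F$ as a conjunction of clauses of the permitted types, omitting tautologies. Add a new variable $\rho$ that is required to be true, increase $k$ by one, and add $\neg\rho$ to each clause without a negative literal. Every clause is now either purely negative or of the form $v\to\bigvee_{x\in A}x$ with $A\ne\emptyset$. Let $\A_v$ be the family of these sets $A$ for the variable $v$. A solution is then a set $S\ni\rho$ that satisfies the negative clauses and meets every member of $\A_v$, for all $v\in S$.

\begin{definition}
Fix a solution $S$. A set $B\subseteq S$ is \emph{traceable from} $v_0\in B$ if, for every $U$ with $v_0\in U\subsetneq B$, there are $v\in U$ and $A\in\A_v$ with $A\cap S\subseteq B\setminus U$. It is \emph{traceable} if this holds for some $v_0\in B$, and \emph{strong} if it is nonempty and this holds for all $v_0\in B$.
\end{definition}

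Thus, whichever element of $S$ is used to satisfy the clause given by $v$ and $A$, it is a new element of $B$. The next proof contracts cycles, as in Edmonds' algorithm for arborescences, but only while they are small.

\begin{lemma}\label{lem:pieces}
Let $S$ be a minimal solution with $|S|\le k$, and let $s\ge1$ be an integer. Then $S$ is the union of at most $1+2k/s$ traceable sets of size at most $3s$.
\end{lemma}

\begin{proof}
Singletons are strong. Choose a partition of $S$ into as few strong sets of size at most $s$ as possible. For distinct parts, write $Q\to Q'$ if $A\cap S\subseteq Q'$ for some $v\in Q$ and $A\in\A_v$.

Let $B$ be the union of the parts in an out-tree of this digraph. We claim that $B$ is traceable from any $v_0$ in the root part. Let $v_0\in U\subsetneq B$. If $U$ meets a part $Q$ without containing it, apply the strength of $Q$ to $U\cap Q$. Otherwise $U$ is a union of parts that includes the root, and some arc of the tree leaves it. Either way we obtain the required $v$ and~$A$.

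In particular, the union of the parts on a directed cycle is strong. By the choice of the partition, this union has more than $s$ elements.

Every part $Q$ with $\rho\notin Q$ has an incoming arc. Indeed, $S\setminus Q$ contains $\rho$ and satisfies the negative clauses, but is not a solution. So there are $v\in S\setminus Q$ and $A\in\A_v$ with $A\cap S\subseteq Q$. Choose one incoming arc for each such part. The cycles formed by the chosen arcs are disjoint, so there are at most $k/s$ of them. Deleting an arc from each leaves a spanning forest of at most $1+k/s$ out-trees.

Measure a tree by the number of variables in its parts. While some tree has size greater than $3s$, take a lowest node $Q$ whose subtree has size greater than $2s$. The subtrees at its children have size at most $2s$ each and more than $s$ in total. Some collection of them has total size between $s$ and $2s$: take a single one of size at least $s$ if possible, and otherwise add subtrees until the total reaches $s$. Output this collection together with $Q$, and delete the collection from the forest. This happens at most $k/s$ times. Finally, output the remaining trees. Every output is an out-tree of size at most $3s$, and so gives a traceable set.
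\end{proof}

\begin{lemma}\label{lem:list}
For every $\e$ there are $\delta\in(0,\e]$ and $\kappa$, computable from $\e$, for which one can compute in time $2^{2\e k}\poly$ a list of at most $|V(F)|\,2^{2\e k}$ pairs $(B,\B)$ with the following properties.
\begin{enumerate}
\item In each pair, $B$ is a set of at most $\delta k$ variables, and $\B$ is a family of at most $\kappa k$ sets that covers every member of $\A_v$ for all $v\in B$.
\item If $S$ is a solution of weight at most $k$ and $B\subseteq S$ is traceable with $|B|\le\delta k$, then the list contains a pair $(B,\B)$ such that $S$ meets every member of $\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\kappa$ and $W$ from Lemma~\ref{lem:online} with $q=k$. Choose $\delta\le\e$ with $(ed\kappa/\delta)^\delta\le2^\e$. Try every variable $v_0$, every string in $W$, and every set $I\subseteq\{1,\dots,d\kappa k\}$ of size at most $\delta k$. By~\eqref{eq:binom}, the number of trials is as claimed.

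In a trial, start with $U=\{v_0\}$ and $\B=\emptyset$, and insert all sets of $\A_{v_0}$. Throughout, number the variables in the order in which they first occur in a set added to $\B$. While some variable outside $U$ has a number in $I$, take the one with the least number, say $v$, add it to $U$, and insert all sets of $\A_v$. At the end, output $(U,\B)$ if $|U|\le\delta k$. The first property is immediate.

For the second, let $B$ be traceable from $v_0$. Consider the run guided by $S$ in which we always continue with the least numbered variable of $B\setminus U$, as long as there is one. All inserted sets meet $S$, so Lemma~\ref{lem:online} applies, and at most $d\kappa k$ variables are numbered. This run is one of the trials, with $I$ the set of numbers given to variables of $B$.

Suppose that it ends with $U\ne B$. Then there are $v\in U$ and $A\in\A_v$ with $A\cap S\subseteq B\setminus U$. The set $A$ contains a member of $\B$, and this member meets $S$. Hence some variable of $B\setminus U$ has been numbered, and the run could not have ended.
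\end{proof}

\begin{theorem}\label{thm:converse}
Let $\Gamma$ be single-premise. If $\FPT=\W$, then $\MOS$ is subexponential.
\end{theorem}

\begin{proof}
Given $\e$, take $\delta$ and $\kappa$ from Lemma~\ref{lem:list}. If $k<6/\delta$, use the branching algorithm. Otherwise compute the list, and put $s=\lfloor\delta k/3\rfloor\ge\delta k/6$ and $K=\lceil1+12/\delta\rceil$.

The instance is a yes-instance if and only if there are listed pairs $(B_1,\B_1),\dots,(B_K,\B_K)$, not necessarily distinct, for which $S=B_1\cup\dots\cup B_K$ satisfies the following conditions:
\begin{enumerate}
\item[(a)] $\rho\in B_1$, and $S$ satisfies the negative clauses;
\item[(b)] $S$ meets every member of every $\B_i$;
\item[(c)] $|S|\le k$.
\end{enumerate}
Necessity follows from Lemmas~\ref{lem:pieces} and~\ref{lem:list}, applied to a minimal solution. Sufficiency follows from the covering property of the $\B_i$.

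We express these conditions as a constraint satisfaction problem with few variables over large domains. Let $p_1,\dots,p_K$ range over the list. As negative clauses have at most $d$ literals, (a) is a conjunction of constraints on at most $d$ of the $p_i$.

For (b), number the members of each family, and split $\{1,\dots,\kappa k\}$ into at most $\lceil\kappa/\e\rceil$ intervals of length at most $\lceil\e k\rceil$. For each $i$, each interval $J$, and each $j\in\{0,\dots,K\}$, introduce a variable ranging over the subsets of $J$. It records which members of $\B_i$ with numbers in $J$ meet $B_1\cup\dots\cup B_j$. It is empty for $j=0$. For $j\geq1$ it is determined by $p_i$, $p_j$, and the record for $j-1$, which is a constraint of arity at most four. For $j=K$, we require it to contain all numbers in $J$ that are used by~$\B_i$.

For (c), record in the same way which elements of $B_i$ lie in $B_1\cup\dots\cup B_j$, for $0\le j<i$. One variable per pair $(i,j)$ suffices, since $|B_i|\le\e k$. Add counters with values in $\{0,\dots,k\}$ for the sizes $|B_1\cup\dots\cup B_i|$. Each counter is determined by the previous one, by $p_i$, and by the record for $(i,i-1)$.

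The number $K'$ of constraints is bounded by a computable function of $\e$. Their arity is at most $\max\{d,4\}$, and all domains have size $2^{O(\e k)}|F|^{O(1)}$. Form a graph with one vertex for each constraint and each tuple allowed by it. Join two vertices if they belong to different constraints and agree on shared variables. The constraints are satisfiable if and only if this graph has a $K'$-clique.

If $\FPT=\W$, this is decided in time $g(\e)\,2^{O(\e k)}|F|^{O(1)}$ for a computable $g$, with hidden constants independent of $\e$. Choosing $\e$ as a sufficiently small multiple of $1/\ell$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first item is from~\cite{KSTW}. The second follows from Theorem~\ref{thm:upper} and Lemma~\ref{lem:sathard}, and the third from Theorems~\ref{thm:lower} and~\ref{thm:converse}.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

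Given a subexponential algorithm for 3-SAT, and assuming $\FPT\ne\W$, the subexponential Min Ones problems are exactly the polynomial-time solvable ones and the mergeable ones. Comparing with~\cite{KW}, and assuming also $\mathrm{NP}\not\subseteq\mathrm{coNP}/\poly$, a Boolean Min Ones problem is thus subexponential if and only if it has a polynomial kernel. Our algorithm does not pass through the kernel, whose $O(k^{d+1})$ variables are far too many for an application of 3-SAT.

The equivalence with $\FPT=\W$ is proved only for single-premise languages. We do not know whether it holds for $\{(x\wedge y)\to z,\ x\ne y\}$, where two distant pieces of a solution may jointly determine a third. It would also be interesting to obtain similar classifications for the Exact Ones and Max Ones problems, whose kernelizability is known~\cite{KMW}, and for $H$-free edge modification. Lemma~\ref{lem:cores} applies to all of these formulations in which solutions have weight at most~$k$.

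\end{document}
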